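\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rnk}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\SL}{SL_2(\Real)}

\begin{document}

\title[Quantum graphs: limits of Schr\"odinger operators]
{Quantum graphs: limits of Schr\"odinger operators and minimal junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

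\subjclass[2020]{Primary 34L40, 81Q35; Secondary 34B45, 47A06, 52C30}

\begin{abstract}
We determine the norm resolvent closure of the set of all Schr\"odinger operators with real potentials and Kirchhoff conditions on a finite metric tree, in particular on the line and on a star graph. A self-adjoint operator belongs to the closure if and only if it is real, its resolvent is locally compact, and the off-diagonal blocks of the resolvent across every point have rank at most one. For Coulomb-type singularities at a vertex, we give explicit quadratic equations that single out the couplings which some regularization of the potential can produce. We also find all couplings that arise when the vertex is replaced by a given small graph. To produce every time-reversal invariant coupling of $n$ edges, this graph needs at least $(n-2)(n-3)/6$ independent cycles. Planar graphs attain the bound for infinitely many $n$ and come within $(n-2)/3$ of it for all $n$.
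\end{abstract}

\keywords{Schr\"odinger operator, quantum graph, Coulomb potential, vertex coupling, norm resolvent convergence, solvable model, line arrangement}
\maketitle

\section{Introduction}

Networks of thin wires are commonly described by Schr\"odinger operators on metric graphs \cite{BK}. Such models can often be solved explicitly, but the graph does not determine the model. At a vertex of degree $n$, conservation of the probability current leaves $n^2$ real parameters free \cite{KS}. A singular potential causes the same ambiguity already on the line. The classical example is the one-dimensional hydrogen atom, where the conditions at the nucleus have been disputed since Loudon's work \cite{Loudon}.

A model is usually regarded as physically motivated if it is a limit of ordinary Hamiltonians. Most results of this kind start from a particular family of potentials and compute its limit. This has been done for $\delta$-like potentials \cite{Exner96}, for $\delta'$-like potentials \cite{GH,EM}, and, by Golovaty \cite{G19,G23}, for cut-off Coulomb potentials combined with both. The inverse problem starts from the model and asks for an approximation. On the line, singular point interactions can be obtained from several strongly scaled potentials \cite{CS,AN,ENZ}. On a star graph, the same technique gives a $2n$-parameter family of couplings \cite{ET}. Cheon, Exner and Turek \cite{CET} obtained all couplings, at the cost of joining the edges pairwise by short links and adding magnetic fields. These constructions leave two questions open. Which Hamiltonians can be reached by potentials alone, when nothing is assumed about their form? And when potentials do not suffice, how much must be added to the graph?

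In this paper, we answer the first question completely for trees. The answer covers arbitrary self-adjoint operators, and to our knowledge it is new even for an interval. It decides which self-adjoint realisations of the Coulomb Hamiltonian from \cite{G23} come from a regularization. For the second question, we replace the vertex by an arbitrary finite graph and describe exactly the couplings that scalar potentials on it can produce. We then find the least number of cycles needed to produce all time-reversal invariant couplings: exactly for infinitely many $n$, and up to a lower order term for all $n$. Asymptotically it is one third of the number used in \cite{CET}, and no crossings of edges are required.

Section~\ref{SecResults} contains the statements (Theorems~\ref{ThmClosure}--\ref{ThmCycles}), their consequences and a comparison with earlier work. The analytic tools are collected in Section~\ref{SecTools}. We treat vertex couplings in Section~\ref{SecCouplings}, general operators in Section~\ref{SecClosure}, and the number of cycles in Section~\ref{SecCycles}.

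\section{Main results and discussion}\label{SecResults}

All graphs are connected and have finitely many edges, some of which may be half-lines. We write $\chi_A$ for the indicator of a set $A$, and $[y,z]=y_1z_2-y_2z_1$ for $y,z\in\Real^2$.

\begin{defn}\label{DefSchr}
A \emph{Schr\"odinger operator} on a metric graph $\cG$ is a self-adjoint operator $\phi\mapsto-\phi''+W\phi$ in $L^2(\cG)$, where $W$ is real and integrable over bounded sets, and $\phi$ satisfies the Kirchhoff conditions: it is continuous, and its outgoing derivatives at each vertex add up to zero. If the limit circle case occurs at the infinite end of an edge, one real boundary condition is imposed at that end.
\end{defn}

\begin{defn}\label{DefSingle}
Let $\cG$ be a tree. A \emph{branch} is a union of connected components of $\cG\setminus\{p\}$, where $p$ is any point of $\cG$. A self-adjoint operator $H$ in $L^2(\cG)$, with resolvent $R=(H-i)^{-1}$, is called
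\begin{itemize}
\item \emph{real} (time-reversal invariant) if it commutes with complex conjugation;
\item \emph{locally compact} if $\chi_CR$ is compact for every bounded measurable set $C$;
\item \emph{single-channel} if $\rnk\,(1-\chi_A)R\chi_A\le1$ for every branch $A$.
\end{itemize}
\end{defn}

\begin{thm}\label{ThmClosure}
Let $\cG$ be a metric tree. A self-adjoint operator in $L^2(\cG)$ is a norm resolvent limit of Schr\"odinger operators on $\cG$ if and only if it is real, locally compact and single-channel. The potentials can be chosen locally bounded.

Strong resolvent limits are also real and single-channel. Thus a locally compact operator is a strong resolvent limit if and only if it is a norm resolvent limit.
\end{thm}

The operator is not assumed to be differential or semibounded, and the potentials are not required to converge in any sense. By Lemma~\ref{LemRank} below, a real operator is single-channel exactly when, for every branch $A$, the \emph{flux form}
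\[
\int_A(H\phi\cdot\psi-\phi\cdot H\psi)\,dx
\]
has rank at most two on its domain. In other words, the current through a point must be the Wronskian of two linear functionals.

\subsection{Operators on the line}

\begin{cor}
Let $p$ and $q$ be real functions with $1/p,\,q\in L^1_{loc}(\Real)$, with no condition on the sign of $p$. Every self-adjoint realisation of $-(p\phi')'+q\phi$ with separated conditions at infinity is a norm resolvent limit of operators $-d^2/dx^2+W_j$. On the other hand, $d^4/dx^4$ is not even a strong resolvent limit of such operators.
\end{cor}

\begin{proof}
The first operator is real. Its flux form for a half-line is the value of $\pm(\phi\cdot p\psi'-p\phi'\cdot\psi)$ at the endpoint, which has rank two. The graph norm bounds $\phi$ and $p\phi'$ locally uniformly, so the Arzel\`a--Ascoli theorem gives local compactness. For $d^4/dx^4$ the flux form has rank four.
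\end{proof}

So a potential can imitate any position-dependent mass, even a negative one: $+d^2/dx^2$ is a norm resolvent limit of Schr\"odinger operators. The limits in \cite{CS,AN,ENZ,GH} differ from a Schr\"odinger operator only at one point. The closest general result we know is Hur's theorem \cite{Hur} that the Weyl functions of half-line Schr\"odinger operators are dense among Herglotz functions. It concerns spectral data and does not identify limits as operators in $L^2$.

\subsection{The Coulomb couplings}\label{SubCoulomb}
Let $\cG$ be a star graph with vertex $a$ and edges $e_1,\dots,e_n$, each identified with $(0,\infty)$. Let $Q(x)=q_k/x$ on $e_k$, where $q_k\in\Real$. We use the following facts from \cite[Section~3]{G23}. If $\phi$ and $-\phi''+Q\phi$ are square integrable near $a$, then the boundary values
\[
b_k\phi=\big(\phi_k(a),\phi_k^{[1]}(a)\big)^T,\qquad
\phi_k^{[1]}(a)=\lim_{x\to0}\big(\phi_k'(x)-q_k\phi_k(a)\ln x\big),
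\]
exist, and the Wronskian of two such functions on $e_k$ tends to $[b_k\phi,b_k\psi]$ at $a$. The self-adjoint realisations of $-\phi''+Q\phi$ are described by the same vertex conditions as for $Q=0$, with $\phi^{[1]}(a)$ in place of $\phi'(a)$. In the standard unitary form these are
\begin{equation}\label{Ucond}
(U-I)\phi(a)+i(U+I)\phi^{[1]}(a)=0,
\end{equation}
where $U$ is a unitary $n\times n$ matrix. Denote this realisation by $H_U$. It is real if and only if $U=U^T$.

\begin{thm}\label{ThmCoulomb}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $H_U$ is a strong resolvent limit of Schr\"odinger operators on $\cG$.
\item[(ii)] For every $\eps>0$ there is a Schr\"odinger operator $H_\eps$ on $\cG$ whose potential is bounded and equals $Q$ for $x>\eps$, such that
\[
\|(H_\eps-i)^{-1}-(H_U-i)^{-1}\|<\eps .
\]
\item[(iii)] $U=U^T$, and for all pairwise distinct indices $j,k,l,m$
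\begin{equation}\label{Tetrads}
U_{jk}U_{lm}=U_{jm}U_{lk}.
\end{equation}
\item[(iv)] There are a non-empty set $K\subset\{1,\dots,n\}$ and matrices $S_k\in\SL$ such that, in the variables $(\alpha_k,\gamma_k)^T=S_k^{-1}b_k\phi$, conditions \eqref{Ucond} read
\begin{equation}\label{NormalForm}
\alpha_j=\alpha_k\ \ (j,k\in K),\qquad \sum_{k\in K}\gamma_k=0,\qquad \alpha_k=0\ \ (k\notin K).
\end{equation}
\end{itemize}
\end{thm}

The answer does not depend on the charges $q_k$. The same criterion applies at each vertex of an arbitrary graph; see Remark~\ref{RemLocal}.

\begin{cor}
If $n\le3$, then every real realisation arises from a regularization of $Q$. For every $n$ and $\alpha\in\Real$, so does the $\delta'$-type coupling
\begin{equation}\label{DeltaPrime}
\phi_1^{[1]}(a)=\dots=\phi_n^{[1]}(a),\qquad \sum_{k=1}^n\phi_k(a)=\alpha\phi_1^{[1]}(a).
\end{equation}
No sequence of potentials splits the star into two independent groups of edges with non-trivial transmission inside each group.
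\end{cor}

\begin{proof}
For $n\le3$ there are no equations \eqref{Tetrads}. The coupling \eqref{DeltaPrime} is invariant under permutations of the edges, so all off-diagonal entries of $U$ are equal. In the last case there would be distinct indices with $U_{jk}U_{lm}\ne0=U_{jm}$.
\end{proof}

In particular, every time-reversal invariant model of the one-dimensional hydrogen atom is a limit of cut-off Coulomb Hamiltonians. The limits found in \cite{G19,G23} always confine $\phi(a)$ to a proper subspace, and \cite{G23} notes that \eqref{DeltaPrime} with $\alpha\neq0$ is not covered there. For $Q=0$ this coupling was approximated in \cite{CE}.

The closest predecessor of Theorem~\ref{ThmCoulomb} is due to Exner and Turek \cite{ET}. They took $Q=0$ and placed a fixed number of $\delta$-interactions on each edge. Assuming certain remainders negligible, they derived a $2n$-parameter family of limits, and they proved norm resolvent convergence for a concrete scheme. Their family is the case $K=\{1,\dots,n\}$ of \eqref{NormalForm}. Theorem~\ref{ThmCoulomb} shows that no potentials lead beyond its closure, and that the whole closure is reached in the presence of the singularity.

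\subsection{Couplings produced by a junction}
Let $n\ge3$. A \emph{junction} is a finite graph $\Gamma$ with $n$ marked vertices of degree one, called \emph{terminals}. The other vertices are \emph{inner}. We exclude loops and multiple edges, since they can be removed by subdivision. Give the edges of $\Gamma$ finite positive lengths and attach $e_k$ to the $k$th terminal. This produces a metric graph $\cG_\Gamma$ with $L^2(\cG_\Gamma)=L^2(\cG)\oplus L^2(\Gamma)$.

\begin{defn}
The junction $\Gamma$ \emph{realises} $H_U$ if there are Schr\"odinger operators $H_j$ on $\cG_\Gamma$, with edge lengths that may depend on $j$, such that
\begin{equation}\label{Realise}
\|(H_j-i)^{-1}-(H_U-i)^{-1}\oplus0\|\to0 .
\end{equation}
It is \emph{universal} if it realises every real $H_U$.
\end{defn}

A real coupling is determined by the $n$-dimensional space $\Lambda\subset(\Real^2)^n$ of real vectors $(b_1\phi,\dots,b_n\phi)$ that satisfy \eqref{Ucond}. These spaces form a compact manifold $\cL_n$, the Lagrangian Grassmannian. We identify a real symmetric matrix $M$ with the coupling $\phi^{[1]}(a)=M\phi(a)$. Such couplings are open and dense in $\cL_n$.

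Consider real symmetric matrices $D$ indexed by the vertices of $\Gamma$, with $D_{xy}=0$ whenever $x\neq y$ are not adjacent. Let $\cM(\Gamma)$ be the set of their Schur complements
\[
M(D)=D_{11}-D_{10}D_{00}^{-1}D_{01},
\]
where the index $1$ refers to the terminals, $0$ refers to the inner vertices, and $D_{00}$ is assumed invertible.

\begin{thm}\label{ThmJunction}
A junction $\Gamma$ realises $H_U$ if and only if the coupling is real and belongs to the closure of $\cM(\Gamma)$ in $\cL_n$. In that case the edge lengths may be prescribed arbitrarily for each $j$, and the potential of $H_j$ may be taken bounded and equal to $Q$ on each $e_k$ for $x>1/j$.
\end{thm}

Limits of graphs with shrinking edges have been studied for given vertex conditions and potentials, for example in \cite{BLS,Cacc}. Theorem~\ref{ThmJunction} describes the totality of limits over all potentials and lengths.

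\subsection{Minimal universal junctions}
Let $\beta(\Gamma)$ be the number of independent cycles of $\Gamma$, that is, the number of edges minus the number of vertices plus one. Let $\beta_n$ be its minimum over universal junctions with $n$ terminals. A junction is \emph{planar} if it can be drawn in a disc without crossings, with the terminals on the circle.

\begin{thm}\label{ThmCycles}
For every $n\ge3$,
\[
\frac{(n-2)(n-3)}6\le\beta_n\le\frac{(n-1)(n-2)}6 .
\]
The lower bound is an equality if $n=2\cdot2^t+1$ or $n=14\cdot2^t+1$ with $t=0,1,\dots$. All these statements remain true if only planar junctions are admitted.
\end{thm}

For a generic coupling, the graph of \cite{CET}, which also underlies the approximation by thin manifolds in \cite{EP}, links every pair of edges. It has $(n-1)(n-2)/2$ cycles and is not planar in our sense when $n\ge4$. Theorem~\ref{ThmCycles} gives $\beta_4=\beta_5=1$ and $\beta_9=7$, in place of $3$, $6$ and $28$. It also shows that no tree is universal for $n\ge4$. We do not determine $\beta_n$ for every $n$, and we do not consider magnetic fields.

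\section{Self-adjoint relations and fundamental pairs}\label{SecTools}

\subsection{Flux forms}
From now on $L^2(X)$ consists of real functions, and it is complexified when a resolvent at $i$ appears. Here $X$ is a measurable part of a metric graph, a finite set of unit atoms, or a disjoint union of the two. A \emph{relation} is a linear space of pairs $\hat f=(f,g)\in L^2(X)^2$. The flux form of $A\subset X$ is
\[
\omega_A(\hat f_1,\hat f_2)=\int_A(g_1f_2-f_1g_2).
\]
A relation is \emph{symmetric} if $\omega=\omega_X$ vanishes on it, and \emph{self-adjoint} if it equals its $\omega$-orthogonal complement. We identify real operators with their graphs. The elements of $\cL_n$ are the self-adjoint relations on $n$ atoms.

A self-adjoint relation $H$ is closed and has no proper symmetric extension. Its resolvent $R=(H-i)^{-1}$ satisfies $\|R\|\le1$, and $h\mapsto(Rh,h+iRh)$ is an isometry onto the complexification of $H$. The map $H\mapsto I+2iR$ is a bijection onto the set of unitary operators that equal their transposes. Hence self-adjoint relations form a complete metric space with the distance $\|R-R'\|$. A pair contained in all terms of a convergent sequence is contained in the limit. The terms ``locally compact'' and ``single-channel'' apply to relations without change.

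\begin{lem}\label{LemRank}
Let $H$ be self-adjoint and let $\zeta$ be in its resolvent set. The rank of $\omega_A$ on $H$ equals $2\rnk\,(1-\chi_A)(H-\zeta)^{-1}\chi_A$.
\end{lem}

\begin{proof}
An element $\hat f\in H$ lies in the kernel of $\omega_A$ if and only if $\chi_A\hat f\in H$. So the kernel is the sum of the elements of $H$ supported in $A$ and those supported in $X\setminus A$. With $G=(H-\zeta)^{-1}$, the element $(Gh,h+\zeta Gh)$ is supported in $A$ if and only if $h=\chi_Ah$ and $(1-\chi_A)Gh=0$. The codimension of the kernel is therefore the sum of the ranks of the two off-diagonal blocks of $G$. These blocks are transposes of each other.
\end{proof}

If $g_m=-f_m''+Wf_m$ on an interval for $m=1,2$, then
\begin{equation}\label{Green}
(f_1f_2'-f_1'f_2)'=g_1f_2-f_1g_2 .
\end{equation}

\begin{prop}\label{PropNec}
On a tree, strong resolvent limits of Schr\"odinger operators are real and single-channel. Norm resolvent limits are also locally compact.
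\end{prop}

\begin{proof}
Let $A$ be a branch at $p$. For a Schr\"odinger operator, \eqref{Green} gives $\omega_A(\hat f_1,\hat f_2)=-[c\hat f_1,c\hat f_2]$, where $c\hat f=(f(p),\sum f_k'(p))^T$ and the sum is over the directions pointing into $A$. So the operator is single-channel. Bounds on the rank and the identity $R=R^T$ pass to strong limits. The domain of a Schr\"odinger operator is continuously embedded in $W_2^1$ of every compact subtree. This gives local compactness, which passes to norm limits.
\end{proof}

\subsection{Replacing a part of a relation}
For closed subspaces of a Hilbert space, we write $L_j\to L$ if
\[
\varrho(L,L_j):=\sup\{\dist(u,L_j)\colon u\in L,\ \|u\|\le1\}\to0 .
\]
The function $\varrho$ satisfies the triangle inequality.

\begin{lem}\label{LemCont}
{\rm(i)} Let $H$ be self-adjoint, let $H_j$ be closed and symmetric, and let $H_j\to H$. Then $H_j$ is self-adjoint for large $j$ and converges to $H$ in the norm resolvent sense.

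{\rm(ii)} Let $L_j\to L$. Let $B$ be a bounded linear map from the ambient space to a finite-dimensional space $Y$, with $B(L)=Y$. Let $P$ be a projection that deletes finitely many coordinates. Then $P(L_j\cap\ker B)\to P(L\cap\ker B)$, and these spaces are closed.
\end{lem}

\begin{proof}
(i) Put $\varrho=\varrho(H,H_j)$. Given $h$, there is a pair $(f,g)$ in the complexification of $H_j$ within $\varrho\|h\|$ of $(Rh,h+iRh)$. Then $\|g-if-h\|\le2\varrho\|h\|$. The range of $H_j-i$ is closed, so it is the whole space when $2\varrho<1$. By conjugation the same holds for $H_j+i$. Thus $H_j$ is self-adjoint, and
\[
\|(H_j-i)^{-1}h-Rh\|\le\|h-(g-if)\|+\|f-Rh\|\le3\varrho\|h\|.
\]

(ii) Choose $u_1,\dots,u_m\in L$ whose images form a basis of $Y$, and elements $u_k^j\in L_j$ converging to them. A unit vector $u\in L\cap\ker B$ has an approximation $u^j\in L_j$ with $Bu^j\to0$, uniformly in $u$. Subtracting a small combination of the $u_k^j$ moves $u^j$ into $\ker B$. Finally, $P$ has a finite-dimensional kernel, so it maps closed subspaces onto closed subspaces. By the open mapping theorem, unit vectors of $P(L\cap\ker B)$ have uniformly bounded preimages in $L\cap\ker B$.
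\end{proof}

The next construction is a form of the coupling of boundary relations \cite{DHMS}. Let $H$ be self-adjoint, let $X=\Omega\sqcup A_1\sqcup\dots\sqcup A_m$, and suppose each $\omega_{A_k}$ has rank at most two on $H$. If the rank is two, choose a linear map $c_k\colon H\to\Real^2$ such that
\begin{equation}\label{Port}
\omega_{A_k}(\hat f_1,\hat f_2)=-[c_k\hat f_1,c_k\hat f_2],
\end{equation}
and put $Y_k=Y_k'=\{0\}$. This map is onto, and \eqref{Port} shows that $c_k\hat f$ is a bounded linear function of $\hat f|_{A_k}$. If the rank is zero, put $c_k=0$ and let $Y_k$, $Y_k'$ be the two coordinate axes of $\Real^2$. Define
\begin{align*}
L&=\{(\hat f|_\Omega,d_1,\dots,d_m)\colon \hat f\in H,\ d_k\in c_k\hat f+Y_k\},\\
N_k&=\{(\hat f|_{A_k},d)\colon \hat f\in H,\ d\in c_k\hat f+Y_k'\}.
\end{align*}
We add $m$ unit atoms, called \emph{ports}, to $\Omega$, and read $d_k$ as the value of $(f,g)$ at the $k$th port. Each port contributes $-[\cdot,\cdot]$ to $\omega$, and $L$ is a relation in $L^2(\Omega)\oplus\Real^m$. For any relation $L'$ in this space, let $H[L']$ consist of all $\hat f\in L^2(X)^2$ such that, for some $d_1,\dots,d_m$,
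\[
(\hat f|_\Omega,d_1,\dots,d_m)\in L',\qquad (\hat f|_{A_k},d_k)\in N_k\quad(k=1,\dots,m).
\]

\begin{lem}\label{LemReplace}
The relation $L$ is self-adjoint. If $L_j$ are closed and symmetric and $L_j\to L$, then $H_j=H[L_j]$ is self-adjoint for large $j$ and converges to $H$ in the norm resolvent sense. Moreover:
\begin{itemize}
\item[(a)] $H_j$ contains the elements of $H$ supported in a single $A_k$, and the elements of $L_j$ that vanish at the ports.
\item[(b)] For $C\subset A_k$, the rank of $\omega_C$ on $H_j$ is at most its rank on $H$. If $\hat f\mapsto f|_C$ is compact on $H$, then it is compact on $H_j$.
\item[(c)] For $C\subset\Omega$ and a set $K$ of ports, the flux form of $C\cup\bigcup_{k\in K}A_k$ on $H_j$ has rank at most that of $\omega_{C\cup K}$ on $L_j$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{Port}, $L$ is symmetric. Let $(\hat h,d_1,\dots,d_m)$ be $\omega$-orthogonal to $L$. If $c_k=0$, then $d_k\in Y_k$, and after subtracting an element of $L$ we may assume $d_k=0$. So there are $\hat f^k\in H$ with $c_k\hat f^k=d_k$. The pair $\hat f$ equal to $\hat h$ on $\Omega$ and to $\hat f^k$ on $A_k$ is $\omega$-orthogonal to $H$. Hence $\hat f\in H$ and $c_k\hat f=d_k$, which proves that $L$ is self-adjoint. The same argument for the splitting $X=A_k\sqcup(X\setminus A_k)$ shows that $N_k$ is its own orthogonal complement for the form $\omega_{A_k}+[\cdot,\cdot]$. In particular, $N_k$ is closed.

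It follows that $H[L']$ is symmetric whenever $L'$ is. Since $H[L]\supset H$, we get $H[L]=H$. Now
\[
H[L']=P\big((L'\oplus N_1\oplus\dots\oplus N_m)\cap\ker B\big),
\]
where $B$ takes the differences of the two copies of each $d_k$, and $P$ deletes these coordinates. For $L'=L$ the map $B$ is onto, because either $c_k$ is onto or $Y_k+Y_k'=\Real^2$. Lemma~\ref{LemCont} gives the convergence.

An element of $H$ supported in $A_k$ lies in the kernel of $\omega_{A_k}$, hence in $\ker c_k$. This gives the first part of (a), and the second is immediate. The restrictions of elements of $H_j$ to $A_k$ belong to $H|_{A_k}$. This space is closed, so they have preimages in $H$ of comparable norm, which gives (b). Finally, the flux form of $A_k$ equals that of the $k$th port, which gives (c).
\end{proof}

\subsection{Fundamental pairs}
Let $J=(x_0,x_1)$ be a bounded interval. For $\eta\in L^2(J;\Real^2)$, put
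\[
L(\eta)=\big\{(f,g,c(x_0),c(x_1))\colon g\in L^2(J),\ c'=g\eta,\ f=[\eta,c]\big\},
\]
where $c\colon\bar J\to\Real^2$ is absolutely continuous. This closed space is parametrized by $g$ and $c(x_0)$. Keeping these parameters fixed and using the Cauchy--Schwarz inequality, we see that
\begin{equation}\label{EtaCont}
\eta^j\to\eta\ \text{ in } L^2\quad\Longrightarrow\quad L(\eta^j)\to L(\eta).
\end{equation}

Call $\eta$ a \emph{fundamental pair} for a potential $W$ if $\eta''=W\eta$ and $[\eta,\eta']=1$. Its \emph{frame} $\Phi_\eta(x)\in\SL$ is the matrix with columns $\eta'(x)$ and $-\eta(x)$. In this case, by variation of constants, $L(\eta)$ describes all solutions of $-f''+Wf=g\in L^2(J)$, with
\begin{equation}\label{Frame}
c=f\eta'-f'\eta=\Phi_\eta\,(f,f')^T .
\end{equation}
The potential may be singular at $x_0$, as long as $\eta\in L^2$. For the Coulomb potential on $e_k$, we take the pair $\eta_k$ whose two components have the boundary values $(0,1)^T$ and $(-1,0)^T$. Then $c(0)=b_kf$.

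All our approximations come from the next lemma, which says that the condition $[\eta,\eta']=1$ imposes no restriction in $L^2$. The proof uses the classical Ermakov--Milne polar representation. Related approximations of canonical systems appear in \cite{Hur}.

\begin{lem}\label{LemCurve}
Let $\xi\in L^2(J;\Real^2)$, $T_0,T_1\in\SL$ and $\eps>0$. There are a real $W\in C_0^\infty(J)$ and a fundamental pair $\eta$ for $W$ such that
\[
\Phi_\eta(x_0)=T_0,\qquad\Phi_\eta(x_1)=T_1,\qquad\|\eta-\xi\|_{L^2(J)}<\eps .
\]
\end{lem}

\begin{proof}
First let $\xi=0$. For $m=0,1$, let $\zeta_m$ be the affine function with frame $T_m$ at $x_m$. It has no zeros, since $[\zeta_m,\zeta_m']=1$. Choose a smooth $r_0>0$ on $\bar J$ with $r_0=|\zeta_m|$ near $x_m$ and $\|r_0\|_{L^2}<\eps$. Fix a non-zero $\psi\in C_0^\infty(J)$, $\psi\ge0$. For $t\ge0$ set
\[
r=\frac{r_0}{1+t\psi},\qquad
\theta(x)=\arg\zeta_0(x_0)+\int_{x_0}^xr^{-2},\qquad
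\eta=r(\cos\theta,\sin\theta)^T .
\]
Then $[\eta,\eta']=r^2\theta'=1$ and $\|\eta\|_{L^2}<\eps$. The value $\theta(x_1)$ depends continuously on $t$ and tends to infinity with $t$. Choose $t$ so that $\theta(x_1)\equiv\arg\zeta_1(x_1)\pmod{2\pi}$. Since $(\arg\zeta_m)'=|\zeta_m|^{-2}$, we have $\eta=\zeta_m$ near $x_m$. Finally, $[\eta,\eta'']=0$ and $\eta\ne0$, so $\eta''=W\eta$ with a smooth $W$ that vanishes near the ends.

In general, we may assume by density that $\xi$ is continuous and has no zeros on $\bar J$. Take finitely many short disjoint closed intervals in $J$ which cover all but a set of small measure. On such an interval, with midpoint $y$, put
\[
\eta(x)=\xi(y)+(x-y)\,\xi(y)^\perp/|\xi(y)|^2,
\]
where $\perp$ is the rotation by $\pi/2$. Then $[\eta,\eta']=1$, and $\eta$ is uniformly close to $\xi$ there. Fill each remaining gap, by the first part, with a curve of small $L^2$-norm that has the required frames at its ends.
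\end{proof}

\section{Proof of Theorems~\ref{ThmCoulomb} and \ref{ThmJunction}}\label{SecCouplings}

\subsection{Normal form of a coupling}
The group $\SL^n$ acts on $\cL_n$ componentwise. For $\Lambda\in\cL_n$, let $b_k\colon\Lambda\to\Real^2$ be the coordinate maps and let $\sigma_k=[b_k\cdot,b_k\cdot]$. Then $\sum_k\sigma_k=0$. Put $K=\{k\colon\sigma_k\ne0\}$. For $k\notin K$, the image of $b_k$ lies in a line $\ell_k$. This line is $\omega$-orthogonal to $\Lambda$ and therefore contained in it. So
\begin{equation}\label{Split}
\Lambda=\Lambda_K\oplus\bigoplus_{k\notin K}\ell_k,
\end{equation}
where $\Lambda_K$ is self-adjoint on $K$. We call $\Lambda$ \emph{single-channel} if every partial sum of the $\sigma_k$ has rank at most two.

\begin{lem}\label{LemNormal}
Every single-channel $\Lambda\in\cL_n$, $n\ge1$, has the form \eqref{NormalForm}. Every coupling of that form lies in the closure of the $\SL^n$-orbit of the Kirchhoff coupling.
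\end{lem}

\begin{proof}
If $K$ in \eqref{Split} is empty, then $\Lambda$ is a sum of lines, which is \eqref{NormalForm} for a one-element set. Otherwise $|K|\ge2$. For $k\in K$, the two components of $b_k$ span a plane $\Pi_k$ in the dual space of $\Lambda_K$. Together these planes span the dual space, which has dimension $|K|$. Any two of them intersect non-trivially, since $\sigma_j+\sigma_k$ has rank at most two.

Pairwise intersecting planes either share a line or lie in a space of dimension at most three. In the second case $|K|\le3$. A non-zero $\alpha\in\Pi_j\cap\Pi_k$ then also lies in the third plane $\Pi_l$, if there is one, because $\alpha\wedge\sigma_l=-\alpha\wedge(\sigma_j+\sigma_k)=0$. So in all cases the planes contain a common functional $\alpha\ne0$.

For $k\in K$, write $b_k=S_k(\alpha,\gamma_k)^T$ with $S_k\in\SL$. Then $\alpha\wedge\sum_K\gamma_k=0$, so $\sum_K\gamma_k$ is a multiple of $\alpha$. Changing one $S_k$ by a shear makes this sum zero. For $k\notin K$, let $S_k$ map the second coordinate axis to $\ell_k$. Now $\Lambda$ is contained in the space \eqref{NormalForm}, and the dimensions agree.

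For the second claim, apply $\diag(t,1/t)$ to the Kirchhoff coupling in all components $k\notin K$, let $t\to0$, and then apply the $S_k$.
\end{proof}

\subsection{Transfer matrices}
Let $\Gamma$ be a junction with $E$ edges. Orient them, directing the pendant edges at the terminals towards the terminals. To a family $T=(T_e)\in\SL^E$ we attach a linear system. The unknowns are the Cauchy data (value and derivative) at the initial point of each edge of $\Gamma$, and the Cauchy data $d_k\in\Real^2$ at the initial point of each $e_k$. The data at the final point of $e$ are obtained by applying $T_e$. The equations are the Kirchhoff conditions at all vertices of $\cG_\Gamma$. There are $2E+2n$ unknowns and $2E+n$ equations.

Let $\Lambda(T)$ be the space of vectors $d=(d_1,\dots,d_n)$ that occur in solutions. It is symmetric, since each $T_e$ preserves Wronskians. Call $T$ \emph{regular} if the only solution with $d=0$ is zero; compare the non-resonance condition of \cite{BLS}. In that case the solution space has dimension at least $n$ and is isomorphic to a symmetric relation on $n$ atoms. So its dimension is $n$, the equations are independent, and $\Lambda(T)\in\cL_n$. The regular families form an open set on which $\Lambda(T)$ is continuous.

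\begin{lem}\label{LemTransfer}
The closure of $\{\Lambda(T)\colon T\text{ regular}\}$ equals $\overline{\cM(\Gamma)}$ and is invariant under $\SL^n$.
\end{lem}

\begin{proof}
If $T_e=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)$ with $q\ne0$, then the derivatives at the two ends of $e$, taken out of the edge, are obtained from the values by the matrix
\[
D_e=\frac1q\begin{pmatrix}p&-1\\-1&s\end{pmatrix}.
\]
The map $T_e\mapsto D_e$ is a homeomorphism onto the symmetric matrices with a non-zero off-diagonal entry. Extend each $D_e$ by zeros to all vertices and put $D=\sum_eD_e$. The families with all $q\ne0$ and with $D_{00}$ invertible are dense. They are regular, and eliminating the inner values gives $\Lambda(T)=M(D)$. Every admissible $D$ with non-zero entries on all edges arises in this way. This proves the first claim. Multiplying the transfer matrix of the $k$th pendant edge by $S_k$ replaces $d_k$ by $S_kd_k$, which proves the second.
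\end{proof}

In the next subsection we also admit the \emph{trivial junction}, a single vertex to which all edges are attached. Its empty family $T$ is regular, and $\Lambda(T)$ is the Kirchhoff coupling.

\subsection{Construction of the potentials}
Let $\Omega_0$ be a star with $n\ge1$ legs $(0,l)$. Suppose that $Q$ is real and bounded away from the vertex, and that it has a fundamental pair $\eta_k\in L^2$ on the $k$th leg. Put $b_kf=c(0)$ in the notation of \eqref{Frame}. For $\Lambda\in\cL_n$, let $L_\Lambda$ consist of the pairs $(f,-f''+Qf)\in L^2(\Omega_0)^2$ with $(b_1f,\dots,b_nf)\in\Lambda$, supplemented by the Cauchy data $(f_k(l),f_k'(l))$ at $n$ ports. By \eqref{Green}, this relation is symmetric.

A \emph{Kirchhoff relation} on $\Omega_0\cup\Gamma$ is defined in the same way, using a bounded potential and the Kirchhoff conditions at all vertices other than the outer ends of the legs. It is closed and symmetric.

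\begin{prop}\label{PropLocal}
Let $\Gamma$ be trivial or a junction with given edge lengths, and let $0<\eps<l$. Suppose $\Lambda$ lies in the closure of $\{S\Lambda(T)\colon S\in\SL^n,\ T\text{ regular}\}$. Then $L_\Lambda\oplus(\{0\}\times L^2(\Gamma))$ is a limit of Kirchhoff relations on $\Omega_0\cup\Gamma$ whose potentials equal $Q$ on the part $(\eps,l)$ of each leg.
\end{prop}

\begin{proof}
The relation $L_\Lambda$ is obtained from $\Lambda\oplus\bigoplus_kL(\eta_k)$ by equating the vectors $c(0)$ with the components of $\Lambda$. These vectors are arbitrary in $L(\eta_k)$, so by Lemma~\ref{LemCont}(ii) the relation $L_\Lambda$ depends continuously on $\Lambda$. We may therefore assume $\Lambda=S\Lambda(T)$.

We use Lemma~\ref{LemCurve}. On each edge $e$ of $\Gamma$, choose fundamental pairs $\eta_e^j\to0$ with frame $T_e$ at the initial point and frame $I$ at the final point. On the $k$th leg, choose fundamental pairs $\eta_k^j\to\eta_k$ for bounded potentials, equal to $\eta_k$ on $[\eps,l)$ and with frame $S_k$ at $0$. The frames at the ends do not depend on $j$. So by \eqref{Frame} the Kirchhoff conditions are equations $Bc=0$ for the end vectors $c$, with $B$ independent of $j$. The port values are fixed invertible images of the vectors $c(l)$. By \eqref{EtaCont},
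\[
\bigoplus_eL(\eta_e^j)\oplus\bigoplus_kL(\eta_k^j)\ \to\ \bigoplus_eL(0)\oplus\bigoplus_kL(\eta_k).
\]
In $L(0)$ we have $f=0$, the function $g$ is arbitrary, and $c$ is an arbitrary constant vector. The corresponding Cauchy data at the ends of $e$ are $T_e^{-1}c$ and $c$. Hence on the limit space $Bc=0$ is the system that defines $\Lambda(T)$, with $d_k=S_k^{-1}b_kf$. Its equations are independent, and it is solvable exactly when $(b_1f,\dots,b_nf)\in\Lambda$. Lemma~\ref{LemCont}(ii) completes the proof.
\end{proof}

\subsection{End of the proof}
We first prove sufficiency in both theorems. Let $H_U$ have a real coupling $\Lambda$ as in Proposition~\ref{PropLocal}. The relation $H_U\oplus(\{0\}\times L^2(\Gamma))$ is self-adjoint, with resolvent $(H_U-i)^{-1}\oplus0$. Apply Lemma~\ref{LemReplace} to it, with $A_k=[1,\infty)\subset e_k$ and with the Cauchy data at $x=1$ as $c_k$. Then $L=L_\Lambda\oplus(\{0\}\times L^2(\Gamma))$. For the Kirchhoff relations $L_j$ of Proposition~\ref{PropLocal}, the relations $H[L_j]$ are Schr\"odinger operators with the required potentials. By Lemma~\ref{LemTransfer} this proves sufficiency in Theorem~\ref{ThmJunction}. For the trivial junction, by Lemma~\ref{LemNormal}, it proves (iv)$\Rightarrow$(ii) in Theorem~\ref{ThmCoulomb}.

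The implication (ii)$\Rightarrow$(i) is clear. For a real coupling, \eqref{Ucond} gives $(\Lambda-i)^{-1}=\frac i2(I+U)$. Equations \eqref{Tetrads} say that all $2\times2$ minors of the off-diagonal blocks of $U$ vanish. So by Lemma~\ref{LemRank} they hold if and only if $\Lambda$ is single-channel, and Lemma~\ref{LemNormal} gives (iii)$\Rightarrow$(iv). The flux form of $H_U$ for a union of edges is minus the corresponding sum of the $\sigma_k$. Hence Proposition~\ref{PropNec} gives (i)$\Rightarrow$(iii). Theorem~\ref{ThmCoulomb} is proved.

It remains to prove necessity in Theorem~\ref{ThmJunction}. Assume \eqref{Realise} and put $R_j=(H_j-i)^{-1}$. Since $R_j=R_j^T$, the operator $H_U$ is real; let $\Lambda$ be its coupling. Adding to the potentials constants that tend to zero, we may assume that $0$ is not an eigenvalue of the problem on $\Gamma$ with Dirichlet conditions at the terminals. Then the family $T^j$ of zero-energy transfer matrices of $H_j$ is regular.

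Let $F\subset H_U$ be an $n$-dimensional space whose boundary values fill $\Lambda$. By \eqref{Realise}, $\|\chi_\Gamma R_j\|\to0$. For $\hat f=(f,g)\in F$, extend $h=g-if$ by zero to $\Gamma$ and set
\[
y_j=R_j(I+i\chi_\Gamma R_j)^{-1}h .
\]
Then $H_jy_j=h+i(1-\chi_\Gamma)y_j$. So $H_jy_j$ vanishes on $\Gamma$, while $y_j\to f$ and $H_jy_j\to g$ on $\cG$. The same is true for the real part of $y_j$. Its Cauchy data at the terminals define a linear map $d^j\colon F\to\Lambda(T^j)$. Integrating \eqref{Green} over $e_k$, we obtain
\begin{equation}\label{WronskConv}
[d_k^j\hat f_1,d_k^j\hat f_2]\to[b_kf_1,b_kf_2],\qquad\hat f_1,\hat f_2\in F .
\end{equation}

Let $K$ be as in \eqref{Split}. For $k\in K$, choose $\hat f_1,\hat f_2\in F$ with $b_kf_1=(1,0)^T$ and $b_kf_2=(0,1)^T$. For large $j$ put
\[
S_k^jz=[d_k^j\hat f_1,d_k^j\hat f_2]^{-1/2}\,\big([z,d_k^j\hat f_2],\,[d_k^j\hat f_1,z]\big)^T .
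\]
Then $S_k^j\in\SL$, and $S_k^jd_k^j\to b_k$ by \eqref{WronskConv}. For $k\notin K$, \eqref{WronskConv} says that the product of the two singular values of $d_k^j$ tends to zero. So there are $S_k^j\in\SL$ with $S_k^jd_k^j\to0$.

Along a subsequence, $S^j\Lambda(T^j)$ converges to some $\Lambda'\in\cL_n$, which lies in $\overline{\cM(\Gamma)}$ by Lemma~\ref{LemTransfer}. It contains $\Lambda_K\oplus0$, hence $\Lambda'=\Lambda_K\oplus\Lambda''$ with $\Lambda''$ self-adjoint on the complement of $K$. We now act only on the components $k\notin K$. A suitable common rotation turns $\Lambda''$ into the graph of a matrix $M$. Then $\diag(t,1/t)$ turns $M$ into $t^{-2}M$, which tends to a sum of lines as $t\to\infty$. These lines can be rotated into the $\ell_k$. Since $\overline{\cM(\Gamma)}$ is closed and invariant, it contains $\Lambda$. \qed

\begin{rem}\label{RemLocal}
Let $H$ be defined on an arbitrary graph, possibly with cycles, by a coupling at each vertex and a potential that is of Coulomb type near the vertices and bounded elsewhere. Then $H$ is a strong or norm resolvent limit of Schr\"odinger operators if and only if every coupling satisfies (iii).

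For necessity, let $A$ consist of short initial segments of $m$ edges at one vertex. For a Schr\"odinger operator, $\omega_A$ has rank at most $2m+2$. For a real $H$, its rank is $2m$ plus the rank of the sum of the corresponding $\sigma_k$. Now use Lemma~\ref{LemRank}. For sufficiency, apply Proposition~\ref{PropLocal} to a small star at each vertex, and join the stars to the remaining parts of the edges by Lemma~\ref{LemCont}. The surjectivity hypothesis holds because the Cauchy data at the ends of these parts are arbitrary.
\end{rem}

\section{Proof of Theorem~\ref{ThmClosure}}\label{SecClosure}

Necessity is Proposition~\ref{PropNec}. For sufficiency, we first make $H$ act as $-d^2/dx^2+W$ on one interval at a time. We then remove the point interactions that are left between the intervals.

\subsection{Single-pair kernels}
Let $\mu$ be the Lebesgue measure on $[x_0,x_1]$ plus unit atoms at both ends. For $u,v\in L^2(\mu)$, let $\cK_{u,v}$ be the operator in $L^2(\mu)$ with kernel
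\[
u(\min\{x,y\})\,v(\max\{x,y\}).
\]
These are the single-pair kernels of Gantmacher and Krein \cite{GK}. The operator $\cK_{u,v}$ depends continuously on $u$ and $v$ in the Hilbert--Schmidt norm. We write $u\otimes v$ for the operator with kernel $u(x)v(y)$.

\begin{lem}\label{LemKernel}
Let $G$ be a compact symmetric operator in $L^2(\mu)$ such that $G_p=\chi_{[x_0,p)}G\chi_{(p,x_1]}$ has rank at most one for all $p\in(x_0,x_1)$. Then $G$ is a norm limit of operators $\cK_{u,v}$.
\end{lem}

\begin{proof}
Let $J_0=\{x_0\}$ and $J_{N+1}=\{x_1\}$, and divide $(x_0,x_1)$ into equal consecutive intervals $J_1,\dots,J_N$. View $G$ as a block matrix with blocks $G_{jk}=\chi_{J_j}G\chi_{J_k}$. By compactness,
\begin{equation}\label{DiagSmall}
\max_{1\le k\le N}\|G_{kk}\|\to0\quad\text{as }N\to\infty .
\end{equation}
Call $k$ \emph{bridged} if $G_{jl}\ne0$ for some $j<k<l$. Let $0=k_0<\dots<k_m=N+1$ be the indices that are not bridged. Then
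\[
G=\sum_{s=1}^mG^s+\sum_{s=0}^mG_{k_sk_s},
\]
where $G^s$ consists of the blocks with both indices in $[k_{s-1},k_s]$, except the first and last diagonal blocks.

\emph{Each $G^s$ has a single-pair kernel.} Write $k=k_{s-1}$ and $l=k_s$. For $k\le j<l$, the part of $G$ in rows $\le j$ and columns $>j$ has rank at most one, and it lies in rows $\ge k$ and columns $\le l$. Write it as $u^j\otimes v^j$, taking $u^j=v^j=0$ if it vanishes. For $k<j<l$, the parts for $j-1$ and $j$ share the non-zero block in rows $<j$ and columns $>j$. So we can normalise successively in such a way that $u^j$ extends $u^{j-1}$ and $v^{j-1}$ extends $v^j$. Put $u_s=u^{l-1}$ and $v_s=v^k$. All off-diagonal blocks of $G^s$ and $\cK_{u_s,v_s}$ then agree. Both operators have zero diagonal blocks at $k$ and $l$.

Let $p\in J_j$ with $k<j<l$. The rank-one operator $G_p$ agrees with the corresponding part of $u_s\otimes v_s$ in the rows $<j$ and in the columns $>j$, and the intersection of these rows and columns is non-zero. Hence the two agree everywhere. So the $j$th diagonal block of $G^s-\cK_{u_s,v_s}$ commutes with the indicators of all intervals. It is a compact multiplication operator on $L^2(J_j)$, and therefore zero. Thus $G^s=\cK_{u_s,v_s}$.

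\emph{The supports of the pairs $(u_s,v_s)$ are ordered.} Let $1\le s<m$, $k=k_s$ and $p\in J_k$. The part of $G_p$ in rows $<k$ is $u_s\otimes\chi_{(p,x_1]}v_s$. Its part in columns $>k$ is $\chi_{[x_0,p)}u_{s+1}\otimes v_{s+1}$. The intersection of these rows and columns is zero. If both parts were non-zero, $G_p$ would have rank at least two. So for every $p\in J_k$, either $v_s$ vanishes to the right of $p$ or $u_{s+1}$ vanishes to the left of $p$. Hence some point of $\bar J_k$ has the supports of $u_s,v_s$ on its left and those of $u_{s+1},v_{s+1}$ on its right.

Now put $u=\sum_st^su_s$ and $v=\sum_st^{-s}v_s$. For almost all $x\le y$,
\[
u(x)v(y)=\sum_{s\le s'}t^{s-s'}u_s(x)v_{s'}(y),
\]
so $\cK_{u,v}\to\sum_sG^s$ as $t\to\infty$. In view of \eqref{DiagSmall}, it remains to restore the two diagonal entries at the atoms. The values $v(x_0)$ and $u(x_1)$ enter the kernel only through these entries. After a small change we have $u(x_0)\ne0$ and $v(x_1)\ne0$, and then both entries can be chosen freely.
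\end{proof}

\subsection{Replacement on the intervals}
Let $H$ be real, locally compact and single-channel, and let $\eps>0$. Take as \emph{nodes} the vertices of $\cG$ and the integer points of its half-lines. They divide $\cG$ into at most countably many bounded open intervals. We say that a self-adjoint relation \emph{has the potential $W$} on such an interval $J$ if $W$ is bounded there and the relation contains $(f,-f''+Wf)$ for all $f\in W_2^2$ with compact support in $J$. Every element $(f,g)$ of the relation then satisfies $f\in W_2^2(J)$ and $g=-f''+Wf$ on $J$.

Fix one interval $J=(x_0,x_1)$. The two components $A_1\ni x_0$ and $A_2\ni x_1$ of its complement are branches up to a point, possibly empty ones. Apply Lemma~\ref{LemReplace} with $\Omega=J$, and place the two ports at $x_0$ and $x_1$. This gives a self-adjoint relation $L$ in $L^2(\mu)$. By local compactness and the open mapping theorem, $(f,g)\mapsto f$ is compact on $L$. Hence $L$ has discrete spectrum, and $G=(L-\lambda)^{-1}$ is a compact symmetric operator for some real $\lambda$. The flux form of $[x_0,p)$ on $L$ is that of the branch $A_1\cup(x_0,p)$ on $H$. By Lemma~\ref{LemRank}, $G$ satisfies the hypothesis of Lemma~\ref{LemKernel}.

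So $\cK_j=\cK_{u_j,v_j}\to G$ for some $u_j,v_j$. By Lemma~\ref{LemCurve} we may assume that on the open interval $(v_j,u_j)^T$ is a fundamental pair for some $W_j\in C_0^\infty(J)$; the values at the atoms are left unchanged. The relations
\[
L_j=\{(\cK_jh,\ h+\lambda\cK_jh)\colon h\in L^2(\mu)\}
\]
are self-adjoint and tend to $L$. If $f\in W_2^2$ has compact support in $J$, integration by parts gives $\cK_j(-f''+W_jf)=f$, also at the atoms. By Lemma~\ref{LemReplace}, the relations $H_j=H[L_j]$ converge to $H$. By part (a), $H_j$ has the potential $W_j+\lambda$ on $J$ and keeps any potential that $H$ has on another interval.

Each $H_j$ is single-channel. For a branch at a point of $J$, this follows from part (c) and the form of the kernel of $\cK_j$. A branch at a point of $A_k$, or else its complement, lies in $A_k$, so part (b) applies. Each $H_j$ is also locally compact, by part (b) and the differential equation on $J$.

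We repeat this step for all intervals in turn, changing the resolvent by less than $2^{-m}\eps$ at the $m$th step. The result, or the limit if there are infinitely many steps, is a single-channel self-adjoint relation $H'$ within $\eps$ of $H$. It has a potential $W$ on every interval.

\subsection{End of the proof}
The single-channel property forces the remaining interactions to be local.

\begin{lem}\label{LemLocality}
Let a single-channel self-adjoint relation $H$ have a potential on $J$. Let $p\in J$, let $A$ be a component of $\cG\setminus\{p\}$, and put $c\hat f=(f(p),f'(p))^T$, with the derivative directed into $A$. Then $\omega_A=-[c\,\cdot,c\,\cdot]$ on $H$.
\end{lem}

\begin{proof}
By \eqref{Green}, the identity holds when one argument has compact support in $J$. Choose a two-dimensional space $F$ of such elements with $c(F)=\Real^2$. Then $H$ is the direct sum of $F$ and $\ker c$, and the summands are $\omega_A$-orthogonal. The form $\omega_A$ has rank two on $F$ and rank at most two on $H$. So it vanishes on $\ker c$, and the identity holds there too.
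\end{proof}

Surround the nodes by small stars with disjoint closures. Let $\Omega_0$ be the star at a node of degree $n$, and let $\Lambda\subset(\Real^2)^n$ be the space of Cauchy data at this node of the elements of $H'$. By Lemma~\ref{LemLocality} and \eqref{Green}, the flux form of the branch that starts with the $k$th leg is $-\sigma_k$. Hence $\Lambda$ is symmetric, and all partial sums of the $\sigma_k$ have rank at most two. Let $d$ be $\omega$-orthogonal to $\Lambda$, and take a function $f$ supported near the node, smooth on each leg, with Cauchy data $d$. Then $(f,-f''+Wf)$ is $\omega$-orthogonal to $H'$, so it belongs to $H'$ and $d\in\Lambda$. Thus $\Lambda$ is a single-channel element of $\cL_n$.

Apply Lemma~\ref{LemReplace} with $\Omega=\Omega_0$. By Lemma~\ref{LemLocality}, we may take the Cauchy data at the outer ends of the legs as the maps $c_k$. On the legs use the fundamental pairs for $W$ with frame $I$ at the node. The self-adjoint relation $L$ is contained in the symmetric relation $L_\Lambda$, so $L=L_\Lambda$. By Lemma~\ref{LemNormal} and Proposition~\ref{PropLocal} for the trivial junction, we can replace $L$ by a Kirchhoff relation with an arbitrarily small change of the resolvent.

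The new relation is single-channel by parts (b) and (c) of Lemma~\ref{LemReplace}. It has a potential on every interval, since the potential is unchanged near the outer ends of the legs and the Cauchy data are matched there. It also contains all pairs $(f,-f''+Wf)$, with the new $W$, where $f\in W_2^2$ is supported near the node and satisfies the Kirchhoff conditions. By part (a), such pairs are retained when another node is treated.

Treat all nodes in turn, again with errors $2^{-m}\eps$. We obtain a single-channel self-adjoint relation $H''$ within $2\eps$ of $H$, and a locally bounded potential $W$. By a partition of unity, $H''$ contains $(f,-f''+Wf)$ for all compactly supported $f\in W_2^2$ that satisfy the Kirchhoff conditions. So $H''$ is a restriction of the maximal operator with these conditions. By Lemma~\ref{LemLocality} and \eqref{Green}, the Wronskian of any two of its elements tends to zero along each half-line separately. At a limit circle end, the boundary values of its elements therefore lie in a line. Hence $H''$ is contained in a Schr\"odinger operator in the sense of Definition~\ref{DefSchr}. Being self-adjoint, it equals that operator. \qed

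\section{Proof of Theorem~\ref{ThmCycles}}\label{SecCycles}

By Theorem~\ref{ThmJunction}, a junction $\Gamma$ is universal if and only if $\cM(\Gamma)$ is dense in the space of real symmetric $n\times n$ matrices.

\subsection{The lower bound}
Let $\Gamma$ be universal. Suppose an inner vertex $x$ has degree at most two. Delete it, and join its neighbours if there are two and they are not adjacent. This gives a junction $\Gamma'$ with $\beta(\Gamma')\le\beta(\Gamma)$. If $D_{xx}\ne0$, we can compute $M(D)$ by eliminating $x$ first, which yields an admissible matrix for $\Gamma'$. So $\Gamma'$ is universal as well.

We may thus assume that all inner vertices have degree at least three. If $\Gamma$ has $E$ edges and $\beta$ cycles, it has $E+1-\beta-n$ inner vertices. Counting degrees gives $2E\ge3(E+1-\beta-n)+n$, that is,
\begin{equation}\label{EdgeCount}
E+n\le3(n+\beta-1).
\end{equation}
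The matrix $M(D)$ does not change when the row and column of an inner vertex are multiplied by the same non-zero number. So a dense subset of $\cM(\Gamma)$ is obtained from matrices with $D_{xx}=\pm1$ at all inner vertices. This subset is a finite union of images of rational maps of $E+n$ variables. If $E+n<n(n+1)/2$, then the components of each map are algebraically dependent, and its image is nowhere dense. Hence $E+n\ge n(n+1)/2$, and \eqref{EdgeCount} gives $\beta\ge(n-2)(n-3)/6$.

\subsection{Junctions from line arrangements}
Take $n$ lines in general position in the plane: no two are parallel and no three are concurrent. Colour the cells of their complement according to the sign of the product of the defining affine functions, and call one of the colours black. Exactly $n$ of the $2n$ unbounded cells are black.

\begin{prop}\label{PropLines}
If there are $\nu$ bounded black cells, then there is a planar universal junction with $n$ terminals and $\binom{n-1}2-\nu$ cycles.
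\end{prop}

We use a theorem on electrical networks. Let a graph be drawn without crossings in a disc, with $n$ boundary vertices on the circle. For edge weights $w$, let $D(w)$ be the matrix with the entries $-w_e$ on the edges, other off-diagonal entries zero, and zero row sums. Its Schur complement $M(w)$ onto the boundary vertices is the \emph{response matrix}; it is symmetric and has zero row sums. \emph{If no strand of the medial graph is closed or crosses itself, and any two strands cross at most once, then positive weights $w$ are recovered from $M(w)$ by rational functions with real coefficients.} See \cite{CGV,CIM}, and \cite{KW,George} for explicit formulas. Planar networks with weights of both signs are studied in \cite{Johnson,Jekel}.

\begin{proof}
Let $\Gamma_0$ have a vertex in each black cell and an edge through each crossing, joining the two black cells that meet there. The black cells along any one line form a path, and any two lines cross, so $\Gamma_0$ is connected. It has $\binom n2$ edges and $n+\nu$ vertices, hence $\binom{n-1}2-\nu$ cycles. Draw it in a disc that contains all crossings, with the vertices of the unbounded cells on the circle. Its medial strands are the given lines.

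By the quoted theorem, there is a real rational map $\rho$ with $\rho(M(w))=w$ on a non-empty open set. The weights and the symmetric matrices with zero row sums form spaces of the same dimension $\binom n2$. So $w\mapsto M(w)$ is a local diffeomorphism on that set. The identity $M(\rho(M_0))=M_0$ then holds for $M_0$ in an open set, and hence as an identity of rational maps. Therefore every symmetric $M_0$ with zero row sums, outside a proper algebraic subset, is the response matrix of real weights for which $D_{00}$ is invertible.

Changing the diagonal entries at the boundary vertices adds an arbitrary diagonal matrix to $M_0$. So the Schur complements $M$ for $\Gamma_0$ are dense among all symmetric matrices. Finally, attach a pendant edge with a terminal to each boundary vertex. Extend $D$ by the entry $1$ on the new edges and $0$ at the terminals. For invertible $M$ the new Schur complement is $-M^{-1}$, and these matrices are dense too.
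\end{proof}

\subsection{End of the proof}
For $n=2\cdot2^t+1$ and $n=14\cdot2^t+1$, there are $n$ lines in general position with $n(n-2)/3$ bounded triangular cells; see \cite{FR} and \cite[Section~1]{BBL}. The crossings cut the lines into $n(n-2)$ bounded segments. No segment borders two triangles, since the lines through its ends meet only once. So each bounded segment borders exactly one triangle. Two triangles with a common vertex are opposite at that vertex, and hence have the same colour. As the bounded segments form a connected set, all triangles have the same colour, which we call black. Proposition~\ref{PropLines} gives
\[
\beta_n\le\binom{n-1}2-\frac{n(n-2)}3=\frac{(n-2)(n-3)}6 .
\]
For $n=5$ the lines form a pentagram, and the junction is a single ring with five leads.

For general $n$ we use an arrangement of the type found by F\"uredi and Pal\'asti \cite{FP}. For $j\in\mathbb Z$ put
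\[
\theta_j=\frac\pi n\Big(j+\frac16\Big),\qquad
F_j(x,y)=\sin3\theta_j-x\cos\theta_j-y\sin\theta_j .
\]
Since $F_{j+n}=-F_j$, the equations $F_j=0$ define $n$ pairwise non-parallel lines. If $\varphi_1+\varphi_2+\varphi_3=0$, then the point $Z=(\sum_m\sin2\varphi_m,\sum_m\cos2\varphi_m)$ satisfies
\begin{equation}\label{Product}
F_j(Z)=-4\prod_{m=1}^3\sin(\theta_j-\varphi_m).
\end{equation}
Taking $\varphi_1=\theta_k$ and $\varphi_2=\theta_l$, we see that three distinct lines $j,k,l$ are concurrent only if $\theta_j+\theta_k+\theta_l\in\pi\mathbb Z$. This never happens, so the lines are in general position.

Let $s\in\{0,2\}$, and consider a three-element subset of $\mathbb Z/n\mathbb Z$ with sum $s$. Choose integer representatives with $j_1+j_2+j_3=s$, and let $Z$ correspond to $\varphi_m=\pi(j_m-s/3)/n$. Then $\theta_{j_m-1}<\varphi_m<\theta_{j_m}$. By \eqref{Product}, the numbers $F_{j-1}(Z)$ and $F_j(Z)$ have opposite signs exactly when $j$ belongs to the subset modulo $n$. So different subsets give different cells. These cells are bounded, because in an unbounded cell there is only one sign change modulo $n$.

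The cells also have the same colour. Indeed, the identity $\prod_{j=0}^{n-1}\sin(\theta+\pi j/n)=2^{1-n}\sin n\theta$ shows that $\prod_{j=0}^{n-1}F_j(Z)$ is a fixed non-zero multiple of
\[
\prod_{m=1}^3\sin\Big(\frac\pi6+\frac{\pi s}3-\pi j_m\Big)=\frac{(-1)^s}8=\frac18 .
\]
We call this colour black.

The number of three-element subsets with sum $s$ is $(n^2-3n+2\tau_s)/6$, where $\tau_s$ counts the solutions of $3j\equiv s\pmod n$. Since $\tau_0+\tau_2\ge2$, we get $\nu\ge(n-1)(n-2)/3$. By Proposition~\ref{PropLines}, there is a planar universal junction with at most $(n-1)(n-2)/6$ cycles. \qed

\end{document}
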